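\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Existence of the reactive phase in the three species monomer-monomer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one dimensional three species monomer-monomer reaction model has a reactive steady state for all adsorption rates near the center of its phase diagram. In this state the probability of a long saturated domain is exponentially small. A single vacancy in a saturated phase spreads linearly with positive probability, which is at least $1/3$ at equal rates. The reactive phase had been seen in simulations, but earlier proofs required five species. Our proof also covers four species, and shows that three is the least number that supports a homogeneous reactive steady state on the chain.
\end{abstract}

\maketitle

A catalytic surface fed with reactants can either keep working or become poisoned, covered by one species that has nothing to react with. Lattice models of this competition \cite{ZGB,MD} are among the simplest nonequilibrium systems with absorbing states, and their transitions are standard examples of nonequilibrium critical behavior. Most of what is known about them comes from simulation and mean field theory. Even the existence of a reactive phase is hard to establish, because these models generally lack the monotonicity and duality on which the theory of the contact process rests \cite{Liggett}.

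Bassler and Browne \cite{BB1,BB2} studied a chain on which three monomer species adsorb and react. Their simulations show a central reactive phase, separated from three saturated phases by directed percolation lines that meet at bicritical points. When two of the relative adsorption rates are equal, they find the reactive phase for a third rate between $0.122(1)$ and $0.39575(10)$.

Rigorous results for the model with $n$ species begin with Grannan and Swindle \cite{GS}, who obtained a reactive steady state on the chain for $n=5$ by comparison with the contact process. At equal rates this comparison gives an infection rate $(n-1)/2$. It therefore fails for $n\le4$, the critical rate being about $1.65$. Mountford \cite{Mountford} proved that for $n=2$ every translation invariant steady state is a mixture of saturated states. Mountford and Sudbury \cite{MS} showed that a species with more than half of the total rate poisons an initially empty lattice, and Steif and Sudbury \cite{SS} lowered this threshold in several cases. The latter authors also proved that at equal rates the empty lattice does not converge to a saturated state. That result holds for $n=2$ as well, so it does not give a reactive state. They recorded as open the question whether fewer than five species can coexist on the chain, and we know of no later answer.

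Here we answer this question by proving that the reactive phase of Ref.~\cite{BB1} exists. Each site of the chain is vacant ($V$) or holds a monomer $A$, $B$ or $C$. Species $i$ arrives at each site at rate $3p_i$, where $p_A+p_B+p_C=1$. An arrival at an occupied site is discarded. At a vacant site it sticks if no neighbor holds a different species. Otherwise it reacts with one such neighbor, chosen uniformly, and both leave the surface. Unlike monomers are thus never adjacent.

We show that the following statements hold in an open neighborhood of $p_A=p_B=p_C=1/3$. Here and below, $K$ and $\epsilon$ are positive constants that do not depend on time, size or configuration, and may change from line to line.

(i) Starting from the empty chain, the probability that $k$ given consecutive sites are all occupied is at most $Ke^{-\epsilon k}$ at all times. There is a translation invariant steady state that obeys the same bound. In it, vacancies and all three species have positive density.

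(ii) Start from a single vacancy in a saturated phase. Let $P(t)$ be the probability that this defect survives to time $t$, $n_V(t)$ the number of vacancies, and $\langle\ell^2(t)\rangle$ the mean square width of a surviving defect. Then $P(\infty)>0$, and for large $t$
\begin{equation}
P(t)-P(\infty)\le e^{-\epsilon t},\qquad
\epsilon t\le\langle n_V(t)\rangle\le Kt,\qquad
\epsilon t^2\le\langle\ell^2(t)\rangle\le Kt^2 .
\label{spread}
\end{equation}
In the notation of Ref.~\cite{BB1}, the spreading exponents are $\delta=0$, $\eta=1$ and $z=2$. At equal rates $P(\infty)\ge1/3$.

Both statements also hold for four species at nearly equal rates.

The proof rests on a function $\Pi$ of the configuration that equals $1$ in the $A$ saturated state and decreases on average. The idea of building such a function from a renewal process, with a gap distribution fixed by a quadratic equation, is due to Holley and Liggett \cite{HL}, who used it for the contact process. We write $\Pi$ as the survival probability of an auxiliary random walk. We give $B$ and $C$ a larger weight than vacancies, because they block the adsorption of $A$. The quadratic equation then yields a sum rule that reduces the problem to local inequalities, all of which can be checked by hand.

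We begin with the jump distribution of the walk. For small $s\ge0$ put
\begin{equation}
a=\tfrac12+s,\quad \omega=(\tfrac14-s)^2,\quad \gamma=\omega/a,\quad \theta=1-s,\quad
\Lambda=\tfrac85,\quad \rho=2\Lambda\gamma,\quad \kappa=\tfrac12(1-\rho)+s .
\end{equation}
At $s=0$ we have $\gamma=1/8$, $\rho=0.4$ and $\kappa=0.3$. Numerical coefficients below are quoted at $s=0$, while terms proportional to $s$ are kept exactly. We make finitely many numerical comparisons. Each is strict and involves only ratios confined to fixed compact intervals, so all of them persist for small $s>0$.

Let $W(\zeta)=\sum_{n\ge3}c_n\zeta^n$ and $U=a\zeta+W$ satisfy
\begin{equation}
W=UW+\gamma\zeta U^2 .
\label{quad}
\end{equation}
This determines the $c_n$ recursively and shows that they are positive, with $c_3=\gamma a^2$ and $c_4=ac_3$. We set $c_n=0$ for $n\le2$. Solving Eq.~(\ref{quad}) gives
\begin{equation}
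U=\frac{1+a\zeta-\sqrt{(1-a\zeta)^2-4\omega\zeta^2}}{2(1+\gamma\zeta)},
\qquad c_n+\gamma c_{n-1}=\omega M_{n-2}\quad(n\ge3).
\label{solved}
\end{equation}
Here $M_n$ is the $n$th moment of the semicircle distribution with mean $a$ and variance $\omega$, whose support is $[3s,\theta]$. At $s=0$,
\begin{equation}
(c_3,\dots,c_8)=2^{-14}\,(512,\,256,\,192,\,144,\,114,\,93).
\label{values}
\end{equation}

We need three properties of these numbers. First, $c_n$ decreases for $n\ge3$. Indeed, the differences $D_n=M_n-M_{n+1}$ are moments of a positive measure on $[0,1]$, so $D_{n+1}/D_n\ge D_1/D_0=3/8>\gamma$. The differences $\Delta_n=c_n-c_{n+1}$ obey $\Delta_n+\gamma\Delta_{n-1}=\omega D_{n-2}$. Hence $\Delta_{n-1}\ge0$ implies $\Delta_{n+1}\ge\omega(D_{n-1}-\gamma D_{n-2})>0$, and Eq.~(\ref{values}) starts the induction.

Second, $aM_n\le M_{n+1}\le\theta M_n$, so Eq.~(\ref{solved}) gives $\omega(1-\gamma/a)M_{n-2}\le c_n\le\omega M_{n-2}$. Together with the square root edge of the semicircle, this shows that for $s>0$ and $n\ge3$,
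\begin{equation}
c_n\ge\epsilon\,\theta^n n^{-3/2},\qquad \sum_{j\ge n}c_j\le Kc_n .
\label{tails}
\end{equation}
Third, $U(1/\theta)=(\theta+a)/[2(\theta+\gamma)]<1$. In particular $u=1-U(1)$ is positive, and $u\to1/3$ as $s\to0$.

Now consider a configuration $\sigma$ in which all but finitely many sites hold $A$. Write $X$ for either $B$ or $C$. Give site $x$ the weight $h_x=0$, $1$ or $1+\kappa$ according as it is $A$, $V$ or $X$, and put $q_x=1-(1-a)h_x$. The smallest value of $q_x$ is $0.35$. A walker starts far to the left. From $x$ it moves to $x+1$ with probability $q_x$, jumps to $x+n$ with probability $h_xc_n$, and is killed with probability $uh_x$. We define $\Pi(\sigma)$ as the probability that it is never killed.

Let $L_x$ be the probability that the walker visits $x$, and let $R_x$ be the same probability for the mirror image walker coming from the right. With $\hat L_x=h_xL_x$ and $\hat R_x=h_xR_x$,
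\begin{equation}
\begin{aligned}
L_{x+1}&=q_xL_x+d_x, & d_x&=\sum_n c_n\hat L_{x+1-n},\\
R_x&=q_{x+1}R_{x+1}+e_x, & e_x&=\sum_n c_n\hat R_{x+n}.
\end{aligned}
\label{rec}
\end{equation}
The nonnegative numbers $d_x$ and $e_x$ both belong to the bond $(x,x+1)$, which we call bond $x$. Reflection exchanges $L$ with $R$ and $d$ with $e$, so every statement below has a mirror image.

Summing Eq.~(\ref{rec}) gives $L_x=1-\sum_{y<x}u_{x-y}\hat L_y$ and $R_x=1-\sum_{y>x}u_{y-x}\hat R_y$, where $u_n=1-a-\sum_{j\le n}c_j$. If primes refer to a second configuration $\sigma'$, these formulas imply
\[
\sum_x(h'_x-h_x)L'_xR_x=\sum_x\hat L'_x-\sum_x\hat R_x ,
\]
because the double sums cancel. Taking $\sigma'=\sigma$ shows that $\sum\hat R_x=\sum\hat L_x$. Since $\Pi=1-u\sum\hat L_x$, we obtain
\begin{equation}
\Pi(\sigma')-\Pi(\sigma)=-u\sum_x(h'_x-h_x)L'_xR_x .
\label{diff}
\end{equation}
Thus $\Pi$ decreases when the weights increase. If only site $x$ changes, then $L'_x=L_x$, and $\Pi$ changes by $-u(h_x'-h_x)m_x$, where $m_x=L_xR_x$.

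We also need the bounds
\begin{equation}
d_x\le0.7\,L_x\ \ \text{always},\qquad d_x\le0.61\,L_x\ \ \text{if site $x-1$ is not $X$}.
\label{ratio}
\end{equation}
They hold far to the left, where $d_x=0$, and we proceed by induction on $x$. For $a\le\alpha\le1$, the monotonicity of $c_n$ and the relation $c_4=ac_3$ give $d_x\le c_3\hat L_{x-2}+\alpha d_{x-1}+(1-\alpha)d_{x-2}$. Applying Eq.~(\ref{rec}) twice,
\[
d_x-\alpha L_x\le(c_3h_{x-2}-\alpha q_{x-1}q_{x-2})L_{x-2}+(1-\alpha-\alpha q_{x-1})d_{x-2}.
\]
Use $h_{x-2}\le1.3$, $q_{x-2}\ge0.35$ and $d_{x-2}\le0.7L_{x-2}$. For $\alpha=0.7$ with $q_{x-1}\ge0.35$, and for $\alpha=0.61$ with $q_{x-1}\ge0.5$, the right side is less than $-0.006L_{x-2}$. This proves Eq.~(\ref{ratio}).

To state the sum rule, define
\begin{gather*}
S_x=a\hat L_{x-1}+d_{x-1},\qquad T_x=a\hat R_{x+1}+e_x,\\
b_x=\Lambda\big[2d_xe_x+d_x(a\hat R_{x+1}-\hat R_x)+(a\hat L_x-\hat L_{x+1})e_x\big].
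\end{gather*}
Then
\begin{equation}
\sum_x(\rho S_xT_x+b_x)=0 .
\label{sumrule}
\end{equation}
Indeed, the sum is finite, and the coefficient of $\hat L_y\hat R_{y+n-1}$ in it is $2\Lambda$ times the coefficient of $\zeta^n$ in $\gamma\zeta U^2+W^2+a\zeta W-W$. This vanishes by Eq.~(\ref{quad}).

We call $\rho S_xT_x$ a site term and $b_x$ a bond term. By Eq.~(\ref{rec}), $S_x$ equals $d_{x-1}$, $L_x$ or $L_x+\kappa L_{x-1}$ according as site $x-1$ is $A$, $V$ or $X$. Writing $L=L_x$, $R=R_{x+1}$, $d=d_x$ and $e=e_x$, the same equation gives
\begin{equation}
b_x=\begin{cases}
2\Lambda de & \text{on a bond }AA,\\
\Lambda(de+adR-Le) & \text{on a bond }AV,\\
0 & \text{on a bond }VV,\\
\Lambda\kappa(dR-aLe-de) & \text{on a bond }VX,\\
\Lambda\kappa[(1-a)(1+\kappa)(dR+Le)-2de] & \text{on a bond }XX.
\end{cases}
\label{bonds}
\end{equation}

We now turn to the dynamics, first at equal rates. Let $\mathcal G$ be the generator, so that $\mathcal G\Pi$ is the mean rate of change of $\Pi$. Each arrival changes one site. By Eq.~(\ref{diff}), $\mathcal G\Pi=u\sum_{x\ \rm vacant}g_x$, where $g_x$ depends on the sites $x-1,x,x+1$ as follows, up to reflection and exchange of $B$ and $C$:
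\begin{equation}
\begin{array}{ll}
VVV:\ (1-2\kappa)m_x, & VVB:\ -\kappa m_x+2\kappa m_{x+1},\\[2pt]
AVV:\ m_x-2m_{x-1}, & BVB:\ -\kappa m_x+\kappa(m_{x-1}+m_{x+1}),\\[2pt]
AVA:\ m_x-m_{x-1}-m_{x+1},\qquad & BVC:\ \frac32\kappa(m_{x-1}+m_{x+1}),\\[2pt]
AVB:\ -\frac32m_{x-1}+\frac32\kappa m_{x+1}. &
\end{array}
\label{drift}
\end{equation}
The central step is to prove that, for all small $s$,
\begin{equation}
-\frac{\mathcal G\Pi}{u}=\sum_x(\rho S_xT_x+b_x)-\sum_{x\ \rm vacant}g_x\ \ge\ 2s\sum_{x\ \rm vacant}m_x .
\label{main}
\end{equation}
The equality follows from Eq.~(\ref{sumrule}). For the inequality we treat in turn the $X$ domains, the vacancies and the $A$ domains, where a domain is a maximal run of one species.

In an $X$ domain, each site term is at least $\rho m_x$ plus $\rho\kappa LR$ for each $XX$ bond at that site, in the notation of Eq.~(\ref{bonds}). Each $XX$ bond thus gains $2\rho\kappa LR$. With $\mu=d/L$ and $\nu=e/R$,
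\[
b_x+2\rho\kappa LR=[0.24+0.312(\mu+\nu)-0.96\mu\nu]\,LR .
\]
This is positive on $[0,0.7]^2$, as it is at the four corners. The sites and internal bonds of the domain therefore contribute at least $\rho\sum m_x$. From this we pass $\beta m_y$ to each of the two adjacent vacancies, where $y$ is the end site next to that vacancy. We take $\beta=\rho/2$ for a domain of length one and $\beta=\rho$ otherwise.

For a vacancy $x$, let $Q_x$ be $\rho S_xT_x+b_{x-1}+b_x-g_x$ plus the amounts passed to it. No bond term is counted twice, since $VV$ bonds give zero. Suppose that $x+1$ is an $X$, and that arrivals at $x$ remove it at rate $r$. The part of $Q_x$ due to this neighbor is $Y=b_x+(\beta-r\kappa)m_{x+1}$. Put $H=r\kappa-\beta$ and $\nu=e_x/R_{x+1}$. Since $m_{x+1}=(aL_x+d_x)R_{x+1}$ and $d_x\le0.7L_x$,
\begin{align*}
Y/R_{x+1}&=d_x(\Lambda\kappa-H-\Lambda\kappa\nu)-aL_x(H+\Lambda\kappa\nu)\ge-L_x\psi(\nu),\\
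\psi(\nu)&=H/2+0.24\nu+0.7\max(0,\,H+0.48\nu-0.48).
\end{align*}
Also $T_x=(0.65+\nu)R_{x+1}$. As $\psi$ is convex, the ratio $\psi/(0.65+\nu)$ is largest at an end of the range $0\le\nu\le\nu_{\max}$ allowed by Eq.~(\ref{ratio}). Its values, rounded up, are
\[
\begin{array}{cccc|cc}
r&\text{domain length}&H&\nu_{\max}&\ \text{at }\nu=0\ &\ \text{at }\nu_{\max}\\ \hline
3/2&1&0.25&0.61&0.193&0.2503\\
3/2&\ge2&0.05&0.70&0.039&0.1430\\
2&1&0.40&0.61&0.308&0.3932\\
2&\ge2&0.20&0.70&0.154&0.2276
\end{array}
\]
Because $Y$ decreases with $r$, we conclude that
\begin{equation}
Y\ge-0.251\,L_xT_x\quad(r\le3/2),\qquad Y\ge-0.394\,L_xT_x\quad(r=2).
\label{Y}
\end{equation}

We can now estimate $Q_x$ in each environment, discarding the favorable terms $-\kappa m_x$ of Eq.~(\ref{drift}). For $VVV$ we have $Q_x=(\rho-1+2\kappa)m_x=2sm_x$. For $VVX$ we have $S_x=L_x$ and $T_x\ge R_x$, so $Q_x\ge(0.4-0.394)L_xT_x\ge0.006\,m_x$.

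For $XVX$, with like or unlike neighbors, put $\mu=d_{x-1}/L_{x-1}\le0.7$. Then $L_x/S_x=(0.35+\mu)/(0.65+\mu)\le7/9$, and likewise $R_x/T_x\le7/9$. Hence
\[
Q_x\ge0.4S_xT_x-0.251(L_xT_x+S_xR_x)\ge0.009\,S_xT_x\ge0.009\,m_x .
\]

For $AVV$ and $AVX$, write $L=L_{x-1}$, $d=d_{x-1}$ and $e=e_{x-1}$. Then $m_x=(L+d)R_x$ and $m_{x-1}=L(aR_x+e)$. For $AVV$,
\[
Q_x=2sLR_x+(\Lambda a+\rho-1)dR_x+(2-\Lambda)Le+\Lambda de\ \ge\ 2sm_x+\tfrac14Le+\Lambda de .
\]
For $AVX$ we use Eq.~(\ref{Y}), $e\le0.7R_x$ and $T_x\le\frac{13}7R_x$ to get
\begin{equation}
Q_x-\tfrac14Le-\Lambda de\ \ge\ L(0.75R_x-0.35e-0.251T_x)+d(0.8R_x+0.149T_x)\ \ge\ 0.038\,m_x .
\label{AVX}
\end{equation}

The last environment is $AVA$, which we call an isolated vacancy. Here $m_{x-1}=(L_x-d_{x-1})(aR_x+e_{x-1})$, and $m_{x+1}$ is its mirror image. This gives
\begin{gather*}
Q_x=2sm_x+(2\Lambda-1)(d_{x-1}e_{x-1}+d_xe_x)+\rho d_{x-1}e_x-N_x^--N_x^+,\\
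N_x^-=(\Lambda-1)R_x(d_x-ad_{x-1}),\qquad N_x^+=(\Lambda-1)L_x(e_{x-1}-ae_x).
\end{gather*}

For small $s$ every vacancy has now contributed $2sm_x$, and the only negative terms left are the $N_x^\pm$. The following nonnegative terms are still unused:
\begin{itemize}
\item[(a)] The site term of every $A$ site.
\item[(b)] A multiple of $d_ye_y$ on every bond $y$ with an $A$ at one end. The coefficient is $3.2$ if the other end is an $A$, $2.2$ if it is an isolated vacancy, and $1.6$ otherwise.
\item[(c)] The term $\frac14d_yR_{y+1}$ on every bond $y$ of type $VA$ whose vacancy is not isolated, and its mirror image on bonds of type $AV$.
\end{itemize}
We show that these cover $N_x^-$. The terms $N_x^+$ are covered by the mirror image rule. Let $k\le\infty$ be the length of the $A$ domain just left of $x$, and write
\[
N_x^-=(\Lambda-1)R_x\sum_{n\ge2}(c_{n+1}-ac_n)\hat L_{x-n}.
\]
The coefficient $c_{n+1}-ac_n$ is $c_3$ for $n=2$ and zero for $n=3$. For $n\ge4$ it is at most $(1-a)c_n\le(1-a)c_{n-1}$.

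If $k=1$, put $\mu=d_{x-2}/L_{x-2}$ and $\nu=e_{x-1}/R_x$. In units of $L_{x-2}R_x$, the site term at $x-1$ is $0.4(\frac12+\mu)(\frac12+\nu)$, while $N_x^-\le0.6(c_3+\mu/2)=0.01875+0.3\mu$. If the vacancy $x-2$ is not isolated, the site term exceeds $N_x^-$ by at least $0.08125-0.1\mu>0$. If it is isolated, the same site term must also cover $N^+_{x-2}\le0.01875+0.3\nu$. In that case $\mu,\nu\le0.61$ by Eq.~(\ref{ratio}), and the excess is at least
\[
0.0625-0.1(\mu+\nu)+0.4\mu\nu\ \ge\ 0.0015 ,
\]
as the four corners show.

If $k\ge2$, then $\hat L_{x-2}=0$. For $4\le n\le7$, Eq.~(\ref{values}) gives $c_{n+1}-c_n/2\le c_{n-1}/4$. Since $0.15<\rho a=0.2$, it follows that $(\Lambda-1)(c_{n+1}-ac_n)<\rho a\,c_{n-1}$. For $n\ge8$ the left side is at most $(\Lambda-1)(1-a)c_n\le\rho a\,c_{n-1}+0.101c_n$. Therefore
\begin{equation}
N_x^-\le\rho a\,d_{x-2}R_x+0.101\,\Phi_xR_x,\qquad \Phi_x=\sum_{n\ge8}c_n\hat L_{x-n}.
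\label{Phi}
\end{equation}
The first part is covered by the site term at $x-1$, which is needed nowhere else.

For the second part, suppose first that $k=2$ and that the vacancy $x-3$ is not isolated. We have $d_{x-3}\ge\Phi_x$ by the monotonicity of $c_n$, and $R_{x-2}\ge R_{x-1}\ge aR_x$. The term (c) on bond $x-3$ then supplies $0.125\,\Phi_xR_x$.

In all other cases we use the terms (b) on bonds $x-3$ and $x-4$. Split the sums $d_y$ and $e_y$ in Eq.~(\ref{rec}) into a near part, $n\le4$, and a far part, $n\ge5$. Then
\[
d_ye_y\ge d_y^{\rm far}(c_3\hat R_{y+3}+c_4\hat R_{y+4})+(c_3\hat L_{y-2}+c_4\hat L_{y-3})e_y^{\rm far}.
\]
We assign these four products to $N^-_{y+3}$, $N^-_{y+4}$, $N^+_{y-2}$ and $N^+_{y-3}$ respectively, so that nothing is used twice. By monotonicity, $d^{\rm far}_{x-3}$ and $d^{\rm far}_{x-4}$ are both at least $\Phi_x$. In units of $\Phi_xR_x$, the two bonds supply at least $3.2c_3+1.6c_4=0.125$ if $k\ge3$. They supply at least $2.2(c_3+c_4)=0.103125$ if $k=2$ and $x-3$ is isolated. Both numbers exceed $0.101$, and Eq.~(\ref{main}) is proved.

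From now on fix a small $s>0$. By Eqs.~(\ref{rec}) and (\ref{ratio}), the ratios $L_{x+1}/L_x$ and $R_x/R_{x+1}$ lie between $1/3$ and $1.7$. An arrival at $x$ therefore changes $\Pi$ by at most $6um_x$. Since $\mathcal G$ is linear in the rates,
\begin{equation}
\mathcal G\Pi\le-su\sum_{x\ \rm vacant}m_x\qquad\text{whenever}\qquad\sum_i|3p_i-1|<s/6 .
\label{open}
\end{equation}
This is the neighborhood in which we prove (i) and (ii). It is symmetric in the species, so any of them can play the role of $A$. Each end of a finite defect advances by single sites at a rate of at most $3$. The process is therefore nonexplosive, and the bounded process $\Pi(\sigma_t)$ is a supermartingale.

To prove (i) we establish a slightly more general bound. Start from any translation invariant distribution that contains no $A$. Let $\pi_k$ be the probability that $k$ given consecutive sites all hold $A$ at time $t$. We claim that, uniformly in $t$ and in the initial distribution,
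\begin{equation}
\pi_k\le Kk\,\theta^{2k/3}.
\label{domain}
\end{equation}

Take the initial configuration on $[1,N]$, with $N=jk$. Empty the sites $1$ and $N$, and fill the rest of the chain with $A$. By Eq.~(\ref{diff}), $\Pi(\sigma_0)$ is at most its value for $N$ consecutive vacancies. A walker on vacancies has steps with generating function $U$, and $U(1/\theta)<1$. Its chance of advancing $N$ sites or more is thus at most $\theta^N$. The supermartingale property and Jensen's inequality give
\begin{equation}
\langle\ln\Pi(\sigma_t)\rangle\le N\ln\theta .
\label{upper}
\end{equation}

At time $t$ the defect lies in an interval that contains $[1,N]$ and has length $N+E$, with $\langle E\rangle\le6t$. Divide $[1,N]$ into $j$ cells of length $k$, and let $Z$ be the number of cells filled with $A$. Removing these cells from the interval leaves $Z+1$ stretches, possibly empty, of total length $N+E-kZ$.

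The walker crosses a filled cell with certainty. From the start of a stretch of length $l$, it lands on the site just beyond the stretch with probability at least $\epsilon\theta^l(1+l)^{-3/2}$. To see this, let it step to the first site that is not $A$, jump the remaining distance, and use Eq.~(\ref{tails}). If that distance is less than three, let it take unit steps instead. Since $\ln(1+l)\le\ln(1/\xi)+\xi l$ for $0<\xi\le1$, we obtain
\[
\ln\Pi(\sigma_t)\ge(N+E-kZ)\ln\theta-(Z+1)\big[K+\tfrac32\ln(1/\xi)\big]-\tfrac32\xi(N+E).
\]

Average this, compare with Eq.~(\ref{upper}), divide by $j$, and let $j\to\infty$ at fixed $t$. The dynamics has finite range and bounded rates, so the effect of the modified ends spreads at finite speed \cite{Liggett}, and $\langle Z\rangle/j\to\pi_k$. The result is
\[
k\pi_k\ln(1/\theta)\le\pi_k\big[K+\tfrac32\ln(1/\xi)\big]+\tfrac32\xi k .
\]
If $\pi_k>0$, the choice $\xi=\pi_k/k$ gives Eq.~(\ref{domain}).

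For the empty chain, Eq.~(\ref{domain}) applies to each species. Consecutive occupied sites hold the same species, so the bound in (i) follows. Any limit point of the time averaged distribution is a translation invariant steady state \cite{Liggett}. It inherits the bound, so it has a positive density of vacancies and gives no weight to saturated configurations. Finally, at most three suitable arrivals at a vacancy, with no others nearby, clear its neighbors and deposit any prescribed species. Each species therefore has positive density. This proves (i).

For (ii), a single vacancy has $\Pi=1-u$, while the saturated state has $\Pi=1$. Hence $P(\infty)\ge u$. At equal rates we may let $s\to0$, which gives $P(\infty)\ge1/3$.

Next let $x$ be the rightmost site of a defect. It is vacant, and $m_x=L_x$. A surviving walker either visits $x$ or jumps over it. A jump over $x$ from $x-1$ has probability at most $\hat L_{x-1}\le4L_x$. A jump from farther left has probability at most $Kd_x\le KL_x$, by Eqs.~(\ref{tails}) and (\ref{ratio}). So $\Pi\le Km_x$, and Eq.~(\ref{open}) gives $\mathcal G\Pi\le-\epsilon\Pi$ as long as the defect survives. It follows that
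\begin{equation}
\big\langle\Pi(\sigma_t)\,1\{\text{survival to time }t\}\big\rangle\le e^{-\epsilon t}.
\label{decay}
\end{equation}
Since $\Pi(\sigma_t)$ bounds the probability of later saturation, this is the first part of Eq.~(\ref{spread}).

Let $I(t)$ be the number of sites that do not hold $A$. A walker taking only unit steps shows that $\Pi\ge3^{-I}$. By Eq.~(\ref{decay}), a surviving defect therefore has $I(t)\ge\epsilon t$ with probability tending to one. Together with the bounded rate of advance of its ends, this proves all of Eq.~(\ref{spread}) except the lower bound on $\langle n_V\rangle$.

For that bound, let $Z_k$ count the sites that begin a run of $k$ monomers $B$ or of $k$ monomers $C$. Then $I\le kn_V+Z_k$. Compare the single defect with a periodic array of vacancies in the $A$ phase, with spacing $\lceil40t\rceil$, driven by the same arrivals. After a uniform random shift this array is translation invariant, and it contains no $B$ or $C$. By Eq.~(\ref{domain}), the mean of $Z_k$ per period at time $t$ is at most $Kte^{-\epsilon k}$.

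Except with probability exponentially small in $t$, the defect at the origin stays within its own period and meets no other defect. It then agrees with the single defect. The exceptional event contributes $o(1)$ to $\langle Z_k\rangle$, by the Schwarz inequality and $\langle\ell^2\rangle\le Kt^2$. For a large fixed $k$ and large $t$ we thus have $\langle Z_k\rangle\le\langle I\rangle/2$. Hence $\langle n_V\rangle\ge\langle I\rangle/2k\ge\epsilon t$, which completes the proof of (ii).

For four species, choose the unit of time so that at equal rates each species arrives at rate $2/3$. Let $X$ denote any species other than $A$. In Eq.~(\ref{drift}) the rates at which a given species sticks fall from $1$ to $2/3$, so the $VVV$ entry becomes $(\frac23-2\kappa)m_x$. The rates $3/2$ become $4/3$, and the other removal rates are unchanged. The only estimate that is weakened is Eq.~(\ref{AVX}). If we no longer set aside the term (c), its first bracket becomes $\frac23R_x-\frac4{15}e-0.251T_x\ge0.013R_x$, which suffices. The term (c) is no longer needed, because each isolated vacancy now has an extra $m_x/3$. Since $\Phi_x\le d_{x-1}\le L_x$, this covers the last term of Eq.~(\ref{Phi}) on both sides. Equation~(\ref{main}) therefore holds again, and the rest of the proof is unchanged.

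In summary, the three species monomer-monomer model has a reactive phase that occupies an open region of its phase diagram. There all three species coexist, saturated domains are short, and each saturated state is unstable to a single vacancy. Together with Ref.~\cite{MS}, this shows that every path from the center of the diagram to a corner crosses a phase transition. Together with Ref.~\cite{Mountford}, it shows that three is the least number of species for which the chain has a translation invariant reactive steady state. The region we obtain comes from a continuity argument and is much smaller than the one seen in simulations. The positions of the phase boundaries, and the critical and bicritical exponents measured in Ref.~\cite{BB1}, remain numerical results.

\end{document}
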